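# On the Exact Counting of Overlapping Minijet Clusters in High-Energy $pp$ Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluster algorithms applied to low-$p_T$ hadrons find nearly as many clusters in random events as in events with minijets. We show that accidental clustering can be removed exactly. We assume that some interval of relative azimuth is not populated by pairs from one source, and that azimuthal correlations between sources contain finitely many harmonics. The sizes, shapes, overlaps, and number fluctuations of the sources are otherwise arbitrary. For collimated sources, including minijets of radius $R=0.6$, we give a closed-form observable whose mean is the true number of clusters at every multiplicity. Its mean is zero for random events. The full distribution of the cluster number and the true cluster-cluster correlations also have unbiased estimators. For collimated sources and multiplicities up to $M$, the number $N$ of events necessary and sufficient to measure the mean cluster number within $\delta M$ obeys $\ln N\asymp\sqrt{M\ln(1/\delta)}+\ln(1/\delta)$ for small $\delta$. All results are analytic.

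## I. Introduction

Semihard parton scattering produces minijets with transverse momenta of a few GeV/$c$ [1], and one $pp$ collision may contain several such scatterings [2]. Counting the minijets would test how far the hard-scattering picture extends toward low $p_T$. However, minijets are wide and contain few hadrons, so they overlap with one another and with unrelated particles.

Wong *et al.* [3] searched for clusters of radius $R=0.6$ in the $(\eta,\phi)$ plane with a k-means algorithm. The ratio of the cluster numbers in PYTHIA and in random events was 0.981 at multiplicity $M=5$ and 0.996 at $M=8$. They suggested that correlations between clusters may separate the two cases. A later algorithm with high-$p_T$ seeds [4] lowers the corresponding ratio to about 0.86, but it too finds many clusters where none were produced.

Other approaches are statistical. The ALICE Collaboration obtains a "number of uncorrelated seeds" from pair correlations [5]. It equals the number of sources for a geometric distribution of source sizes, but it is, for example, $4/3$ of that number when all sources are pairs. Regression methods [6] are trained on event generators, and the rapidity-variance method [7] gives a relative count. Strongly intensive cumulants [8] remove source-number fluctuations without counting the sources. In spatial statistics, a recent estimator of the cluster density [9] needs Poisson clusters, a known shape factor, and a relation between size and width.

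Here we determine the cluster number without any model of the sizes or shapes. The main step is the construction of particle weights that have only positive, or only negative, azimuthal harmonics, and whose products average to exactly one inside a cluster. Several ingredients are borrowed. Generating functions with complex weights are standard in flow analysis [10]. Jet multiplicity was written as a sum over particles in Ref. [11], and alternating unbiased estimators of a number of classes go back to Goodman [12]. Our gap condition is a version of the zero-yield-at-minimum hypothesis [13].

Section II states the assumptions, and Sec. III shows why a new type of observable is needed. We construct it in Sec. IV and apply it to random events in Sec. V. Section VI treats correlations between clusters, and Sec. VII gives the required number of events. We conclude in Sec. VIII. The Appendix proves the lower bound used in Sec. VII.

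## II. Properties of the Particle Sources

We label the $M$ accepted particles of an event in order of decreasing $p_T$. They are divided into *sources* by an unobserved partition $\Pi$. A source may consist of one particle. As in Ref. [3], a *cluster* has at least two particles, and $K$ denotes the number of sources that are clusters. A random event consists of $M$ one-particle sources and has $K=0$.

The orientation $\psi_c$ of source $c$ is the azimuth of its leading particle. We write $\langle\cdots\rangle_\psi$ for the average over the orientations with everything else fixed: $M$, $\Pi$, all $\eta_i$ and $p_{Ti}$, and the relative azimuths within each source. The full event average is $\langle\cdots\rangle$. An ensemble is *admissible* if it satisfies two conditions.

**(I) Smooth correlations between sources.** With everything else fixed, the joint density of the orientations contains only harmonics $e^{in\psi_c}$ with $|n|\le h$ in each $\psi_c$. Its coefficients are arbitrary and unknown.

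**(II) A gap within a source.** For particles of the same source, $\phi_j-\phi_i$ lies in a known set $A$. This set is a finite union of disjoint closed arcs, contains a neighborhood of zero, and has total length $2d<2\pi$.

Independently oriented sources have $h=0$. The choice $h=1$ allows a back-to-back dipole, the form used to describe the away side at 200 GeV [14], and $h=2$ also allows elliptic flow of the sources. Correlations among the numbers, sizes, rapidities, and transverse momenta of the sources are unrestricted.

The minijets of Ref. [3] fit this description in two ways.

1. Each minijet is a source, and the back-to-back correlation is described by (I). Then $A=[-2R,2R]$ and $d=1.2<\pi/2$. We call sources with $d<\pi/2$ *collimated*.
2. Each mini-dijet is one source, with any distribution of its opening angle in $[\pi-R,\pi+R]$. Its pairs have $|\Delta\phi|\le 2R$ or $|\Delta\phi|\ge\pi-3R$. A gap remains because $R=0.6<\pi/5$.

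Condition (II) cannot simply be dropped. If $A$ were the whole circle, a random event could equally well be regarded as a single source, and the data would not determine $\langle K\rangle$.

## III. Limitations of Cluster Finders and of Low-Order Correlations

An algorithm that divides an event into clusters returns a nonnegative count. Take an ensemble with $\langle K\rangle>0$ whose azimuths have a joint density, and form a random ensemble by redrawing all azimuths uniformly. If the count has mean zero in the random ensemble, it vanishes almost everywhere. It then has mean zero in the original ensemble as well. An unbiased count must therefore take negative values in some events.

Correlations of fewer than $M$ particles are also insufficient. Let each particle independently join one narrow, uniformly oriented source with probability $y$, and be emitted uniformly otherwise. The distribution of any $k$ particles is a polynomial of degree at most $k$ in $y$. The mean cluster number is $1-(1-y)^M-My(1-y)^{M-1}$, which has degree $M$. Now choose $y=j/M$ with probability $2^{1-M}\binom Mj$, using even $j$ in one ensemble and odd $j$ in another. The first $M-1$ moments of $y$ agree and the $M$th moments differ. The two ensembles have identical correlations up to order $M-1$ but different $\langle K\rangle$.

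## IV. Algorithm for Counting Clusters

### A. Particle weights

In this section the sources are collimated. For $A=\bigcup_k[a_k,b_k]$, define

$$
v(x)=-\prod_k\frac{\sin[(x-a_k)/2]}{\sin[(x-b_k)/2]},\qquad Q(v)=v^2+2v\cos d+1. \tag{1}
$$

For a single minijet, $v=\sin[(d+x)/2]/\sin[(d-x)/2]$. The particle weight depends on a complex parameter $\lambda$:

$$
f_\lambda(x)=\left[\left(\frac{2\lambda}{1+\lambda}\right)^2\frac{Q(v(x))}{Q(\lambda v(x))}\right]^{h+1}. \tag{2}
$$

We first continue $v$ into the unit disk of $z=e^{ix}$. The $k$th ratio in Eq. (1) equals

$$
e^{-i(b_k-a_k)/2}\,\frac{1-ze^{-ia_k}}{1-ze^{-ib_k}}.
$$

This maps the disk onto the lower half-plane. Its argument is a bounded harmonic function, equal to $-\pi$ on the $k$th arc and to zero on the rest of the circle. By the maximum principle, the sum of the arguments lies in $(-\pi,0)$. Hence $v$ maps the disk into the upper half-plane, and $0\le v\le\infty$ on $A$. At $z=0$ we have $v=-e^{-id}$, which is a zero of $Q$.

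The weight has three properties.

**(a)** *For $\lambda=-ir$ with $r>0$, $f_\lambda$ contains only harmonics $e^{inx}$ with $n>h$. For $r<0$ it contains only $n<-h$.*

For $r>0$, the poles in $v$ are at $-ie^{\pm id}/r$. They lie in the lower half-plane because $\cos d>0$. Thus $f_\lambda$ is analytic for $|z|\le1$ and has a zero of order at least $h+1$ at $z=0$. The case $r<0$ is the complex conjugate.

**(b)** *For imaginary $\lambda$ and real $x$, $|f_\lambda(x)|\le B=[4(1+\sec d)]^{h+1}$.*

This follows from

$$
|Q(irv)|^2=(1-r^2v^2)^2+4r^2v^2\cos^2d\ \ge\ (1+r^2v^2)^2\cos^2 d,
$$

together with $Q(v)\le(1+\cos d)(1+v^2)$ and $r^2(1+v^2)\le(1+r^2)(1+r^2v^2)$.

**(c)** *For $x\in A$, $f_\lambda(x)$ is bounded and analytic in $\mathrm{Re}\,\lambda\ge0$, and $f_1(x)=1$.*

The only possible poles are $\lambda=-1$ and $\lambda=-e^{\pm id}/v$, which have negative real parts. The limit $\lambda\to\infty$ is finite.

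### B. The cluster counter

For a set $J$ of particles whose softest member is $i$, define the real observable

$$
W_J=\frac1\pi\int_{-\pi/2}^{\pi/2}d\alpha\prod_{j\in J,\ j\ne i}f_{\lambda}(\phi_j-\phi_i),\qquad\lambda=-i\tan\alpha. \tag{3}
$$

**Result 1.** *In every admissible ensemble of collimated sources, $\langle W_J\rangle_\psi=1$ if $J$ lies within one source, and $\langle W_J\rangle_\psi=0$ otherwise. Consequently,*

$$
\hat K=\sum_{|J|\ge2}(-1)^{|J|}(|J|-1)\,W_J\qquad\text{satisfies}\qquad\langle\hat K\rangle_\psi=K. \tag{4}
$$

*Proof.* Suppose that $J$ contains particles of a source $c$ other than the source of $i$. By (a), for $\alpha\neq0$ the product in Eq. (3) has only harmonics $|n|>h$ in $\psi_c$. By (I), its average vanishes. Property (b) allows this average to be taken inside the $\alpha$ integral.

Suppose instead that $J$ lies within one source. By (II) and (c), the product is bounded and analytic in the right half of the $\lambda$ plane. The variable $(1-\lambda)/(1+\lambda)$ maps that half-plane onto the unit disk and equals $e^{2i\alpha}$ on the path of integration. Equation (3) is therefore a mean over the boundary circle. It equals the value at the center, $\lambda=1$, which is 1.

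Now form the generating function

$$
\hat Z(t)=\sum_{J\neq\emptyset}(t-1)^{|J|-1}W_J=\sum_{i=1}^M\frac1\pi\int_{-\pi/2}^{\pi/2}d\alpha\prod_{j<i}\big[1+(t-1)f_\lambda(\phi_j-\phi_i)\big]. \tag{5}
$$

Let $r_i$ be the number of particles harder than $i$ in its own source. The two cases above give

$$
Z(t)\equiv\langle\hat Z(t)\rangle_\psi=\sum_i t^{r_i}. \tag{6}
$$

Each cluster has exactly one particle with $r_i=1$, and a one-particle source has none. Hence $Z'(0)=K$, while $\hat Z'(0)=\hat K$. ∎

The product form of Eq. (5) gives $\hat K$ in $O(M^2)$ operations for each $\alpha$. The coefficient of $t^{m-1}$ in $Z$ counts the sources with at least $m$ particles, so the size distribution is obtained at the same time. Moreover, $\sum_{J\supseteq C}(-1)^{|J|-|C|}W_J$ has mean one if the set $C$ is a source and mean zero otherwise. Using it as the weight of $C$ gives the true spectra of clusters in $\eta$, scalar $p_T$, or charge.

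The cancellation of accidental combinations did not use (II). If some sources have tails outside $A$, we still have

$$
\langle\hat K\rangle_\psi=\sum_c\hat K(\text{source } c\text{ alone}). \tag{7}
$$

Only the sources that violate (II) are miscounted, and their errors do not depend on the rest of the event.

## V. Counting Clusters in a Random Distribution

For random events, Result 1 gives $\langle\hat K\rangle=0$ at every $M$. The k-means algorithm finds about $M/2.36$ clusters in such events at $M=5$ and $8$ [3].

The cancellation can be checked directly for $M=2$ and $h=0$. For uniform $x$, the variable $v$ has the density $\sin d/[\pi Q(v)]$, which is the Poisson kernel at $-e^{-id}$. Pairs inside $A$ have $\hat K=1$ and contribute $d/\pi$ to the mean. Outside $A$ we have $v<0$, and the residue at $\lambda=-1$ in Eq. (3) gives

$$
\hat K=Q(v)\,\frac{\partial^2}{\partial\mu^2}\left[\frac{4\mu^2}{(1+\mu)\,Q(\mu|v|)}\right]_{\mu=1}.
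$$

Since $\int_0^\infty dy/Q(y)=d/\sin d$, these pairs contribute $(d/\pi)\,\partial_\mu^2[4\mu/(1+\mu)]_{\mu=1}=-d/\pi$. For two particles the method is thus a sideband subtraction.

We can also bound the fluctuations in random events for $h=0$. The integrals of $1/|Q(iy)|^2$ and $y^2/|Q(iy)|^2$ over the real line both equal $\pi/(2\cos d)$. They give $\langle|f_\lambda|^2\rangle=4\tan d\,|\sin2\alpha|$. The halves $\alpha>0$ and $\alpha<0$ of Eq. (3) are orthogonal, so $\langle W_J^2\rangle\le\frac12(4\tan d)^{|J|-1}$. Different $W_J$ are orthogonal, as one sees by averaging over a particle that belongs to only one of the two sets. Therefore

$$
\mathrm{Var}\,\hat K\le\frac12\sum_{k=1}^{M-1}\binom M{k+1}k^2(4\tan d)^k. \tag{8}
$$

For $M=7$, $d=1.2$, and $10^8$ random events, the standard error of the mean is below 0.6. If no source has more than four particles, the terms with $|J|>4$ can be omitted without bias, and the error is below 0.05. Without such a size limit, the bound grows exponentially with $M$. We improve on this growth in Sec. VII.

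## VI. Correlations Between Clusters

We now allow any $d<\pi$, and quantities that involve several clusters.

**Result 2.** *Fix $M$. For each partition $\sigma$ of the particles, let $H_\sigma$ be a smooth function of the azimuths, which may also depend on the $\eta_i$ and $p_{Ti}$. There is an observable $O$, smooth in the azimuths and independent of the unobserved partition, such that $\langle O\rangle_\psi=\langle H_\Pi\rangle_\psi$ in every admissible ensemble.*

Taking $H_\sigma=1$ when $\sigma$ has $k$ clusters, and zero otherwise, gives the probability that $K=k$. Taking a sum over pairs of clusters of a smooth function of $(\Delta\eta,\Delta\phi)$ gives the true cluster-cluster correlation. This includes small separations, where the algorithms of Refs. [3,4] merge the clusters and leave a hole.

*Proof.* Given $\sigma$ and a smooth $H$, we first construct an observable $O_\sigma[H]$ with two properties. Its mean is $\langle H\rangle_\psi$ if $\Pi=\sigma$, and its mean is zero unless $\sigma$ refines $\Pi$.

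As coordinates, use the azimuths $\boldsymbol\theta$ of the leading particles of the blocks of $\sigma$, and the $n$ azimuths $\mathbf x$ of the other particles relative to their leaders. Expand $H=\sum_{\mathbf k}e^{i\mathbf k\cdot\boldsymbol\theta}H_{\mathbf k}(\mathbf x)$. When $\Pi=\sigma$, only terms with all components of $\mathbf k$ in $[-h,h]$ contribute to the mean, and we keep only these.

Cut the circle at a point outside $A$. Then $A^n$ is a compact subset of an open cube of side $2\pi$. Choose a smooth function $\chi$ with compact support in the cube and equal to 1 near $A^n$. Define

$$
D=\prod_{\mathbf e}\ \prod_{|l|\le h(M+1)}(\mathbf e\cdot\nabla_{\mathbf x}-il), \tag{9}
$$

where $l$ is an integer and $\mathbf e$ runs over the nonzero vectors with components $0,\pm1$. Each factor has a right inverse on smooth functions on $\mathbb R^n$, obtained by solving a first-order linear equation along the lines parallel to $\mathbf e$. We can therefore find smooth $p_{\mathbf k}$ with $Dp_{\mathbf k}=H_{\mathbf k}$. Extend $\chi p_{\mathbf k}$ periodically and set

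$$
O_\sigma[H]=\sum_{\mathbf k}e^{i\mathbf k\cdot\boldsymbol\theta}\,D(\chi p_{\mathbf k})(\mathbf x). \tag{10}
$$

On $A^n$ we have $D(\chi p_{\mathbf k})=H_{\mathbf k}$, which gives the first property.

If $\sigma$ does not refine $\Pi$, some source contains a nonempty proper part of a block. Rotating that source by $t$ changes $\mathbf x$ into $\mathbf x+t\mathbf e$ for one of the vectors in Eq. (9). As a function of $t$, $D(\chi p_{\mathbf k})$ has no harmonic with $|l|\le h(M+1)$. The factor $e^{i\mathbf k\cdot\boldsymbol\theta}$ shifts the harmonics by at most $hM$. No harmonic with $|l|\le h$ remains, so the mean vanishes by (I).

Finally, starting from the finest partition, define

$$
O^{(\sigma)}=O_\sigma\Big[H_\sigma-\sum_{\sigma'<\sigma}O^{(\sigma')}\Big],\qquad O=\sum_\sigma O^{(\sigma)},
$$

where $\sigma'<\sigma$ means that $\sigma'$ is strictly finer. Only partitions $\sigma\le\Pi$ contribute to $\langle O\rangle_\psi$. By the definition of $O^{(\Pi)}$, their means add up to $\langle H_\Pi\rangle_\psi$. ∎

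Thus the distribution of observed events uniquely determines the statistics of the hidden clusters. The operator $D$ has a very high order, however, and we do not propose Eq. (10) as a practical estimator.

## VII. Number of Events Required

Consider all admissible ensembles with at most $M\ge2$ particles per event. Let $N(M,\delta)$ be the least number of independent events from which some method estimates $\langle K\rangle$ with root-mean-square error at most $\delta M$ in all of them. Write $u=\ln(1/\delta)$.

**Result 3.** *There are positive constants $c$, $C$, and $\delta_0$, depending only on $A$ and $h$, such that for collimated sources and $\delta\le\delta_0$,*

$$
c\,\big(\sqrt{Mu}+u\big)\le\ln N(M,\delta)\le C\,\big(\sqrt{Mu}+u\big). \tag{11}
$$

*For any $d<\pi$ the lower bound still holds, and $\ln N\le C_\delta\sqrt M$ with a constant that may also depend on $\delta$.*

The lower bound is proved in the Appendix. For the upper bound we measure $Z(t)$ only near $t=1$, where the noise is small, and continue it to $t=0$ with a Carleman quenching function [15]. Bounds of this kind on short arcs, paired with two-point lower bounds, were used for population recovery in Refs. [16,17]. A similar square-root law occurs in approximate inclusion-exclusion [18].

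*Proof of the upper bound.* By Eqs. (5) and (6),

$$
|\hat Z(e^{i\theta})|\le Me^{BM|\theta|},\qquad |Z(t)|\le M\quad\text{for }|t|\le1. \tag{12}
$$

For $a>0$ and $0<\tau\le\pi$, let

$$
g(t)=\Big(1-2at\,\frac{\sin\tau}{\tau}\Big)\exp\Big[2a\sum_{n\ge1}\frac{\sin n\tau}{n\tau}\,t^n\Big].
$$

The real part of the exponent is the harmonic function with boundary values $a(\pi/\tau-1)$ for $|\theta|<\tau$ and $-a$ elsewhere. Thus $g$ is bounded and analytic in the disk. Since $g(0)=1$ and $g'(0)=0$, Cauchy's formula gives $Z'(0)=\int_{-\pi}^{\pi}e^{-i\theta}gZ\,d\theta/2\pi$. We keep only the short arc and define

$$
\hat K_\tau=\mathrm{Re}\int_{-\tau}^{\tau}\frac{d\theta}{2\pi}\,e^{-i\theta}g(e^{i\theta})\,\hat Z(e^{i\theta}). \tag{13}
$$

The omitted arc produces a bias of at most $M(1+2a)e^{-a}$. With $a=2u$ and $\delta$ small, this is below $\delta M/4$. Choosing $\tau=\min\{\pi,\sqrt{\pi a/(BM)}\}$, we find from Eq. (12) that in every event

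$$
|\hat K_\tau|\le M(1+2a)\,e^{2\sqrt{\pi aBM}}.
$$

The average over $N$ events therefore has a standard deviation of at most $\delta M/2$ once

$$
N\ge4(1+4u)^2\,\delta^{-2}\,e^{4\sqrt{2\pi BMu}}. \tag{14}
$$

This proves the upper bound in Eq. (11).

For general $d$, enclose $A$ in the interior of a single arc of length $2d'<2\pi$, and form $v$ for that arc. Then $\ln v$ is real on $A$, has imaginary part in $(0,\pi)$ in the disk, and equals $i(\pi-d')$ at $z=0$. In Eq. (5), replace $f_\lambda$ by

$$
f=\left[1-\frac{1+\cos(\nu\ln v)}{1+\cosh[\nu(\pi-d')]}\right]^{h+1}. \tag{15}
$$

This function is bounded and analytic in the disk, with a zero of order at least $h+1$ at the origin. Other sources therefore cancel exactly, as before. For large $\nu$ we have $1-\epsilon\le f\le1$ on $A$, where $\epsilon=\delta/8$.

In Eq. (6), $t^{r_i}$ is replaced by a product of $r_i$ factors $1-f+tf$. Equation (12) remains valid, with $B=\sup|f|$ now depending on $\delta$. The coefficient of $t$ in the product is zero for $r_i=0$, lies in $[1-\epsilon,1]$ for $r_i=1$, and is at most $r_i\epsilon^{r_i-1}\le2\epsilon$ for $r_i\ge2$. The additional bias is at most $\delta M/4$, so Eq. (14) again suffices. ∎

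## VIII. Conclusions and Discussions

Reference [3] found that random events and minijet events yield almost the same number of clusters. Under conditions (I) and (II), the two can be separated completely at the level of event averages. The signed count of Eq. (4) has mean zero for random events and mean $\langle K\rangle$ for collimated minijets, however strongly they overlap. The size distribution, the number distribution, and the correlations of the true clusters are all determined by the data. At a fixed small accuracy $\delta$, the logarithm of the required number of events grows as $\sqrt M$. No method valid for all admissible ensembles, including one based on machine learning, has a slower growth.

The results have limits. Conditions (I) and (II) are idealizations, and color reconnection, wide-angle fragmentation, or nonuniform acceptance can violate them. Equation (7) gives the effect of tails, but we have not tested the method on generated or measured events. The cluster number includes resonance decays, which must be separated from minijets through their sizes and spectra. The constants in Result 3 are not optimized, and the sharp dependence on $\delta$ for $d\ge\pi/2$ remains open.

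The assumptions have a consequence that can be checked directly. Outside $A$, the pair distribution in $\Delta\phi$ must coincide with a trigonometric polynomial of degree $h$. This test can guide the choice of $A$, $h$, and the $p_T$ threshold. Equation (8) suggests that low-multiplicity events are the natural place for a first application.

## Appendix: Lower Bound on the Number of Events

We use ensembles with independent uniform orientations, which satisfy (I) for every $h$. All particles have $\eta=0$ and independent, identically distributed $p_T$, so that only the azimuths carry information. A product of event distributions denotes their independent superposition, and 1 denotes the empty event. The total variation norm of observed distributions obeys $\|PP'\|\le\|P\|\,\|P'\|$.

We apply Le Cam's two-point argument [19]. Suppose that $\langle K\rangle$ differs by at least $6\delta M$ between two ensembles $P_\pm$. By Chebyshev's inequality, an estimator with error $\delta M$ identifies either ensemble with probability at least $8/9$. The two $N$-event distributions then differ by more than 1 in norm, so

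$$
N\,\|P_+-P_-\|\ge1. \tag{A1}
$$

First compare empty events with events that contain $\lfloor M/2\rfloor$ two-particle clusters with probability $18\delta$ and are otherwise empty. This gives $N\ge1/(36\delta)$. It remains to prove $\ln N\ge c\sqrt{Mu}$ when $M/u$ exceeds a constant.

### 1. Sources that hide additional particles

Choose $\ell>0$ with $[-2\ell,2\ell]\subset A$, and a smooth probability density $F$ supported in $[-\ell/2,\ell/2]$. Let $s_\psi$ be the distribution of one particle with density $F(\phi-\psi)$.

Let $Y_\beta$ be a single source that emits a Poisson process on $|\phi-\beta|\le\ell$ with the random intensity

$$
n\Big[1+\sum_{k\ge0}\frac{\zeta_k}{2(1+k)^2}\cos\frac{k\pi(\phi-\beta+\ell)}{2\ell}\Big].
$$

The $\zeta_k$ are independent and uniform on $[-1,1]$, so the intensity lies between 0 and $2n$.

If $|\psi-\beta|\le\ell/2$, the cosine coefficients of $F(\phi-\psi)$ on this interval are $O((1+k)^{-4})$, uniformly in $\psi$. Adding $yF(\phi-\psi)$ to the intensity thus shifts the $\zeta_k$ by amounts whose absolute values sum to at most $C_1y/n$, with $C_1$ fixed by $F$ and $\ell$. The distribution of the $\zeta_k$ changes in norm by at most this sum. The addition is also a superposition with the Poisson process $e^{y(s_\psi-1)}$. Hence $\|(e^{y(s_\psi-1)}-1)Y_\beta\|\le C_1y/n$. Dividing by $y$, letting $y\to0$, and telescoping in $m$, we obtain

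$$
\|(s_\psi^m-1)Y_\beta\|\le C_1m/n. \tag{A2}
$$

For $0<b\le1$, define

$$
T(s)=\frac{1-s}{1+b-s}.
$$

This is the average of $1-s^m$ over a geometric distribution of $m\ge0$ with mean $1/b$. Thus $\|T(s_\psi)\|\le2$. With $n=4C_1/b$, Eq. (A2) gives $\|T(s_\psi)Y_\beta\|\le1/4$ whenever $|\psi-\beta|\le\ell/2$.

Let $S$ be the superposition of $n_1$ such sources with independent uniform $\beta$, where $(1-\ell/2\pi)^{n_1}\le1/8$. Except with probability at most $1/8$, one of them has $|\psi-\beta|\le\ell/2$. Therefore

$$
\|T(s_\psi)\,S\|\le\tfrac12\quad\text{for every }\psi. \tag{A3}
$$

The multiplicity of $S$ is stochastically bounded by a Poisson variable of mean $C_2/b$, where $C_2=\max\{16\ell n_1C_1,\,n_1,\,2\}$.

### 2. Two size distributions

For an integer $L\ge1$, set

$$
w(s)=\gamma(1-s)^4\,T(s)^L=\sum_{m\ge0}w_ms^m,\qquad\gamma=\frac1{250(1+Lb)^2},\qquad\rho=1+\frac b2.
$$

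For $|s|\le\rho$ we have $|T|\le1$ and $|1-s|\le5/2$. Differentiation gives

$$
w''=\gamma\big[12(1-s)^2T^L+6Lb(1-s)T^{L+1}+L(L+1)b^2T^{L+2}\big],
$$

so $|w''|\le75\gamma(1+Lb)^2=0.3$ in this disk. The first coefficients are $w_0=\gamma(1+b)^{-L}$ and $w_1=-w_0[4+Lb/(1+b)]$. Parseval's identity for $w''$ and the Cauchy-Schwarz inequality yield

$$
\sum_m m|w_m|\rho^m\le\rho|w_1|+0.3\,\rho^2\frac{\pi}{\sqrt6}<1. \tag{A4}
$$

Since $w(1)=0$, we also have

$$
\sum_{m\ge2}w_m=-w_0-w_1\ge\frac3{250}\,e^{-3Lb}. \tag{A5}
$$

Define size distributions by $p_m^\pm=\max\{\pm w_m,0\}$ for $m\ge1$, with the remaining probability at $m=0$. Then $p_m^+-p_m^-=w_m$ for all $m$. By Eq. (A4), $\sum_m p_m^\pm\rho^m\le1+b/2$. The corresponding uniformly oriented sources are

$$
U_\pm=\int\frac{d\psi}{2\pi}\sum_m p_m^\pm s_\psi^m.
$$

### 3. Comparison of the ensembles

Assume $u\ge1$ and $M\ge216\,C_2u$. Choose

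$$
L=\Big\lfloor\sqrt{Mu/(24C_2)}\Big\rfloor,\qquad b=\frac{4C_2L}M,\qquad P_\pm=S^L\,U_\pm^{\lfloor M/4\rfloor}.
$$

Then $b\le1$, $L\ge2u$, and $3Lb\le u/2$.

We exchange the sources $U_\pm$ one at a time and pair each factor $T$ with one factor $S$. Equation (A3) gives

$$
\|P_+-P_-\|\le\frac M4\,16\gamma\,2^{-L}\le M\,2^{-L}.
$$

By Eq. (A5) and $\lfloor M/4\rfloor\ge M/8$, the mean cluster numbers differ by at least $0.0015\,M\sqrt\delta$.

We must still impose the multiplicity limit. In either ensemble the total multiplicity $M'$ satisfies

$$
\langle\rho^{M'}\rangle\le\exp\Big[\frac b2\Big(\frac{LC_2}b+\frac M4\Big)\Big]=e^{bM/4}.
$$

Since $\ln\rho\ge0.4b$, the probability that $M'>M$ is at most $e^{-0.15bM}\le2^{-L}$.

Condition both ensembles on $M'\le M$. This preserves (I) and (II), and changes each distribution by at most $2\cdot2^{-L}$ in norm. The number of sources never exceeds $Ln_1+M/4\le M/2$, so each $\langle K\rangle$ changes by at most $2^{-L}M/2\le\delta M/2$.

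After conditioning, the means differ by at least $(0.0015\sqrt\delta-\delta)M$. This exceeds $6\delta M$ for small $\delta$. Equation (A1) then gives

$$
\ln N\ge L\ln2-\ln(M+4).
$$

Because $\ln(M+4)\le2\sqrt M$, the right-hand side is at least $c\sqrt{Mu}$ once $\delta_0$ is small enough. Together with $N\ge1/(36\delta)$, this proves the lower bound in Eq. (11). ∎

## References

[1] C. Albajar *et al.* (UA1 Collaboration), Nucl. Phys. B **309**, 405 (1988).

[2] T. Sjöstrand and M. van Zijl, Phys. Rev. D **36**, 2019 (1987).

[3] C.-Y. Wong, H. Jiang, N. Yao, L. Wen, G. Wang, and H. Z. Huang, arXiv:1801.00759.

[4] H. Jiang, N. Yao, C.-Y. Wong, G. Wang, and H. Z. Huang, arXiv:2401.06895.

[5] ALICE Collaboration, arXiv:1307.1249, Eqs. (3), (4), and (9).

[6] A. Ortiz *et al.*, arXiv:2004.03800.

[7] K. Cormier, arXiv:2610.18685.

[8] E. Sangaline, arXiv:1505.00261.

[9] K. Florakis, V. Letort, G. Fay, and S. Trevezas, arXiv:2612.13792.

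[10] N. Borghini, P. M. Dinh, and J.-Y. Ollitrault, Phys. Rev. C **64**, 054901 (2001).

[11] D. Bertolini, T. Chan, and J. Thaler, JHEP **04** (2014) 013.

[12] L. A. Goodman, Ann. Math. Statist. **20**, 572 (1949).

[13] N. N. Ajitanand *et al.*, Phys. Rev. C **72**, 011902 (2005).

[14] T. A. Trainor, arXiv:1210.5217.

[15] L. Aizenberg, *Carleman's Formulas in Complex Analysis* (Kluwer, 1993).

[16] Y. Polyanskiy, A. T. Suresh, and Y. Wu, arXiv:1702.05574.

[17] A. De, R. O'Donnell, and R. Servedio, arXiv:1703.01474.

[18] N. Linial and N. Nisan, Combinatorica **10**, 349 (1990); J. Kahn, N. Linial, and A. Samorodnitsky, Combinatorica **16**, 465 (1996).

[19] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009).
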